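\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\ldens}{\underline{\operatorname{dens}}\,}

\title[A short proof for balanced RWRE]{A short proof of the quenched
invariance principle for non-elliptic balanced random walk}
\author{Claude}
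\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Deuschel proved that random walk in an i.i.d., balanced and
genuinely $d$-dimensional environment satisfies a quenched invariance
principle, with no ellipticity assumption. We give a short, self-contained
proof of their theorem. It rests on one estimate: the walk spends little time
in sparse sets. This estimate produces an invariant measure as a limit of time
averages and, together with the resampling of a single site, shows that the
measure is ergodic. No periodization, bootstrap, analysis of sinks or mean
value inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the model, a nearest neighbor random walk in random environment
(RWRE) on $\Z^d$. An \emph{environment} $\omega$ assigns to each $z\in\Z^d$ a
probability vector $\omega(z)=(\omega(z,e))_e$, indexed by the unit vectors
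$e\in\{\pm e_1,\dots,\pm e_d\}$. The space $\Omega$ of environments carries an
i.i.d.\ law $P=\nu^{\Z^d}$, with expectation $E$. Under the \emph{quenched law}
$P^z_\omega$, with expectation $E^z_\omega$, the walk $(X_n)$ is the Markov
chain started at $z$ with
\[
P^z_\omega(X_{n+1}=x+e\mid X_n=x)=\omega(x,e).
\]
The \emph{annealed law} $\PP=P\otimes P^0_\omega$ governs the environment and
the walk together.

Let $X^N\in C(\R^+,\R^d)$ be the path that equals $X_k/\sqrt N$ at time $k/N$
and is linear in between. The \emph{quenched invariance principle} is the
statement that, for $P$-a.e.\ $\omega$, the law of $X^N$ under $P^0_\omega$
converges weakly, for the locally uniform topology, to that of a Brownian
motion whose covariance matrix does not depend on $\omega$.

General background on RWRE can be found in \cite{Z}. For reversible walks,
quenched invariance principles are known even on percolation clusters
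\cite{SS,BB,MP}. The walks studied here are in general not reversible, but they
are martingales.

\begin{definition}
We call $\omega$ \emph{balanced} if $\omega(z,e)=\omega(z,-e)$ for all $z$ and
$e$. We call it \emph{genuinely $d$-dimensional} if none of the functions
$z\mapsto\omega(z,e)$ vanishes identically.
\end{definition}

\begin{assumption}\label{ass}
The i.i.d.\ measure $P$ is concentrated on balanced, genuinely $d$-dimensional
environments.
\end{assumption}

This assumption is in force from now on, and we remove the unbalanced
environments from $\Omega$. Our purpose is to give a new proof of the following
result.

\begin{theorem}[Berger and Deuschel \cite{BD}]\label{thm:main}
Under Assumption \ref{ass} the quenched invariance principle holds. The
limiting covariance matrix is deterministic, diagonal and non-degenerate.
\end{theorem}

Lawler \cite{L} had treated ergodic balanced environments with transition
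probabilities bounded away from zero. Guo and Zeitouni \cite{GZ} replaced this
bound by a moment condition and, in the i.i.d.\ case, by mere positivity.
Theorem \ref{thm:main} covers much more degenerate models, such as the one in
which each site picks one coordinate axis at random and allows steps along that
axis only.

The proof in \cite{BD} is the only one we know of. It starts from a maximum
principle for a rescaled walk. A bootstrap then bounds the stationary measures
of that walk in a reflected periodized environment, and the bound is transferred
to the original walk. Ergodicity comes from a study of the sinks of the
environment, which is continued in \cite{BCDG}. Finally, a mean value inequality
shows that the walk reaches the support of the invariant measure.

Three observations remove most of this work.
\begin{enumerate}
\item The maximum principle can be applied directly to occupation times of the
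original walk. It shows that sparse sets are rarely visited (Theorem
\ref{thm:sparse}), and this qualitative statement is enough.
\item The invariant measure $Q$ can then be built from time averages of the walk
started under $P$. By construction, $P$ and $Q$ give the same mean to every
bounded harmonic function. This replaces the mean value inequality.
\item Ergodicity does not require strongly connected sets. It is enough to have
sites that can be reached from a set of positive upper density, and translation
invariance provides them (Claim \ref{cl:transport}).
\end{enumerate}

Several ideas are taken from earlier work, and are proved here in the form we
need. From \cite{BD} we take the tail estimate behind Lemma \ref{lem:moment},
the idea of letting the walk move in all directions before applying a maximum
principle, and the one-site modification in Proposition \ref{prop:closed}, which
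\cite{BD} adapted from Burton and Keane \cite{BK}. The maximum principle follows
the Alexandrov--Bakelman--Pucci method in the discrete form of Kuo and Trudinger
\cite{KT}. Controlling its many-step operator by the one-step operator is a
device also used in \cite{BCDG}. Averaging in time is the classical
Krylov--Bogolyubov construction; Huang and Ma \cite{HM} combine a version of it
with a maximum principle for elliptic diffusions. Claim \ref{cl:transport} is an
instance of mass transport \cite{BLPS}.

As in \cite{K,L}, we work with the environment seen from the particle. Let
$\theta_z\omega=\omega(z+\cdot)$. Then $\bar\omega_n=\theta_{X_n}\omega$ is a
Markov chain on $\Omega$ with transition operator
\[
\Pi f(\omega)=\sum_e\omega(0,e)f(\theta_e\omega).
\]
For an event $A\subseteq\Omega$ put $A_\omega=\{z:\theta_z\omega\in A\}$. A
nearest neighbor path is \emph{open} in $\omega$ if each of its steps has
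positive probability, and $x\to y$ means that an open path, possibly of length
zero, leads from $x$ to $y$. Let $\Lambda_N=[-N,N]^d\cap\Z^d$. For
$D\subseteq\Z^d$, the upper and lower limits of $|D\cap\Lambda_N|/|\Lambda_N|$
are denoted by $\udens D$ and $\ldens D$. They do not change when $D$ is
translated.

Apart from elementary measure and martingale theory, we use two classical
results.

\begin{fact}[Ergodic theorem; {\cite[Chapters 1 and 6]{Kr}}]\label{fact:erg}
If $f\in L^1(P)$, then
$|\Lambda_N|^{-1}\sum_{z\in\Lambda_N}f(\theta_z\omega)\to Ef$ for $P$-a.e.\
$\omega$. In particular, $A_\omega$ a.s.\ has density $P(A)$. Likewise, the time
averages of an integrable stationary ergodic sequence converge a.s.\ to its
mean.
\end{fact}

\begin{fact}[Martingale invariance principle; {\cite[Theorem 7.1.4]{EK}}]
\label{fact:clt}
Let $(X_n)$ be a martingale in $\R^d$ with $X_0=0$ and uniformly bounded
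increments. Let $V_k$ be the covariance matrix of $X_{k+1}-X_k$ given
$X_0,\dots,X_k$. If $\frac1n\sum_{k<n}V_k$ converges a.s.\ to a deterministic
matrix $\Sigma$, then $X^N$ converges weakly in $C(\R^+,\R^d)$ to Brownian
motion with covariance matrix $\Sigma$.
\end{fact}

Section \ref{sec:scale} introduces the local scale on which the walk spreads in
every direction. Section \ref{sec:max} contains the maximum principle and the
occupation estimate. We construct $Q$ in Section \ref{sec:stat} and prove
Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{The local scale}\label{sec:scale}

In this section we define a random number of steps that serves as a substitute
for ellipticity, and establish its two properties.

\begin{definition}
Let $\tau_i=\min\{n\ge1:X_n-X_{n-1}=\pm e_i\}$. The \emph{local scale} at $z$ is
\[
R(z)=\min\big\{m\ge1:\ P^z_\omega(\tau_i\le m)\ge\tfrac12
\text{ for all }i=1,\dots,d\big\},
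\]
with $\min\emptyset=\infty$. We write $R=R(0)$, so that $R(z)=R\circ\theta_z$.
\end{definition}

\begin{lemma}\label{lem:moment}
$E[R^d]<\infty$.
\end{lemma}

\begin{lemma}\label{lem:spread}
If $R(z)<\infty$, then for every $v\in\R^d$,
\[
E^z_\omega\big|\langle v,X_{R(z)}-z\rangle\big|\ge\tfrac12\|v\|_\infty .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
We argue as in \cite[Lemma 2.2]{BD}. By Assumption \ref{ass},
$\alpha=\min_i2E[\omega(0,e_i)]$ is positive. In every balanced environment the
sum $W_n$ of the coordinates of $X_n$ is a simple random walk on $\Z$. For
$k\ge0$ let $\zeta_k=\min\{n\geq 0:|W_n|=k\}$.

At time $\zeta_k$ the walk is at a site that it has not visited before. The
quenched probability of the path so far does not involve the environment at that
site. Hence under $\PP$, given the path up to time $\zeta_k$, the next step is
$\pm e_i$ with probability at least $\alpha$. By induction,
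$\PP(\tau_i>\zeta_k)\le(1-\alpha)^k$.

From any point of $(-k,k)$, simple random walk has mean exit time at most $k^2$,
so it exits within $2k^2$ steps with probability at least $1/2$. Hence
$\PP(\zeta_k>2k^3)\le2^{-k}$. By Markov's inequality,
\[
P(R>2k^3)\le2\sum_{i=1}^d\PP(\tau_i>2k^3)\le2d\big((1-\alpha)^k+2^{-k}\big).
\]
Thus all moments of $R$ are finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Put $m=R(z)$ and $Y_n=\langle v,X_n-z\rangle$, and fix $i$. Given
$X_0,\dots,X_{n-1}$ and the event $\{\tau_i=n\}$, we have $Y_n=Y_{n-1}\pm v_i$
with equally likely signs, so the conditional mean of $|Y_n|$ is at least
$|v_i|$. Since $|Y_n|$ is a submartingale,
\[
E^z_\omega|Y_m|\ge\sum_{n=1}^mE^z_\omega\big[|Y_n|\,;\tau_i=n\big]
\ge|v_i|\,P^z_\omega(\tau_i\le m)\ge\tfrac12|v_i|.\qedhere
\]
\end{proof}

\section{A maximum principle and an occupation estimate}\label{sec:max}

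In this section we show that the walk spends little time in sparse sets. Let
$\sigma_N=\min\{n\geq 0:X_n\notin\Lambda_N\}$. Optional stopping of the
martingale $\|X_n\|_2^2-n$ at time $\sigma_N\wedge n$ gives, for all $\omega$
and $x$,
\begin{equation}\label{eq:exit}
E^x_\omega\sigma_N<\infty,\qquad E^0_\omega\sigma_N\ge N^2,\qquad
P^0_\omega(\sigma_N\le n)\le n/N^2 .
\end{equation}
For $u:\Z^d\to\R$ and $z$ with $R(z)<\infty$, define
\[
Lu(z)=u(z)-E^z_\omega\big[u(X_{R(z)})\big].
\]

\begin{theorem}[Maximum principle]\label{thm:max}
Suppose that $R(z)\le N$ for all $z\in\Lambda_N$. If $u:\Z^d\to[0,\infty)$
vanishes outside $\Lambda_N$, then
\[
\max u\le8dN\Big(\sum_{z\in\Lambda_N}\big[(Lu(z))^+\big]^d\Big)^{1/d}.
\]
\end{theorem}

\begin{theorem}[Occupation estimate]\label{thm:sparse}
For every $\epsilon>0$ there is $\delta>0$ with the following property. For
$P$-a.e.\ $\omega$ there is $N_0$ such that, for all $N\ge N_0$ and all
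$D\subseteq\Z^d$ with $|D\cap\Lambda_N|\le\delta|\Lambda_N|$,
\[
E^0_\omega\sum_{k<\sigma_N}\one_D(X_k)\le\epsilon N^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Assume that $M=\max u>0$. For $z\in\Lambda_N$ consider the closed set of
supporting slopes
\[
I(z)=\big\{\beta\in\R^d:\ u(x)\le u(z)+\langle\beta,x-z\rangle
\text{ for all }x\in\Lambda_{2N}\big\}.
\]
We bound the total volume of these sets from below and from above.

If $\|\beta\|_\infty<M/(4dN)$, then $|\langle\beta,x\rangle|<M/2$ on
$\Lambda_{2N}$. The maximum of $u(x)-\langle\beta,x\rangle$ over $\Lambda_{2N}$
therefore exceeds $M/2$, and is attained at a point $z$ with $u(z)>0$. Then
$z\in\Lambda_N$ and $\beta\in I(z)$. So the sets $I(z)$ cover an open cube of
side $M/(2dN)$.

Now fix $z\in\Lambda_N$. For $\beta\in I(z)$ put
\[
\xi_\beta=u(z)+\langle\beta,X_{R(z)}-z\rangle-u(X_{R(z)}).
\]
Under $P^z_\omega$ we have $X_{R(z)}\in\Lambda_{2N}$, so $\xi_\beta\ge0$. Since
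the walk is a martingale, $E^z_\omega\xi_\beta=Lu(z)$. For
$\beta,\beta'\in I(z)$, Lemma \ref{lem:spread} gives
\[
\tfrac12\|\beta-\beta'\|_\infty\le E^z_\omega|\xi_\beta-\xi_{\beta'}|
\le E^z_\omega[\xi_\beta+\xi_{\beta'}]=2Lu(z).
\]
So $I(z)$ lies in a cube of side $4(Lu(z))^+$. Comparing volumes,
\[
\Big(\frac M{2dN}\Big)^d\le\sum_{z\in\Lambda_N}\big[4(Lu(z))^+\big]^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Choose $\eta\in(0,3^{-d})$ with $24d(2\eta)^{1/d}\le\epsilon$. By Lemma
\ref{lem:moment} there is an integer $r\ge1$ with $E[R^d;R>r]<\eta$. Set
$\delta=\eta\, r^{-d}(2r+1)^{-d}$. By the ergodic theorem, for $P$-a.e.\
$\omega$ and all large $N\ge r$,
\begin{equation}\label{eq:bigR}
\sum_{z\in\Lambda_N}R(z)^d\,\one_{\{R(z)>r\}}\le\eta|\Lambda_N|\le N^d .
\end{equation}
In particular $R(z)\le N$ on $\Lambda_N$, so Theorem \ref{thm:max} applies.

We may assume that $D\subseteq\Lambda_N$. The function
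$u(x)=E^x_\omega\sum_{k<\sigma_N}\one_D(X_k)$ is finite and non-negative, and
vanishes outside $\Lambda_N$. It satisfies
\[
u(x)-E^x_\omega[u(X_1)]\le\one_D(x)\qquad\text{for all }x\in\Z^d,
\]
because equality holds in $\Lambda_N$ and the left side is non-positive outside.
Summing along the first $R(z)$ steps of the walk,
\[
Lu(z)\le\sum_{k<R(z)}P^z_\omega(X_k\in D)
\le R(z)\,\one_{\{\dist(z,D)\le R(z)\}},
\]
where distance is measured in the supremum norm. At most $(2r+1)^d|D|$ sites lie
within distance $r$ of $D$. Using \eqref{eq:bigR} for the sites with $R(z)>r$,
we get
\[
\sum_{z\in\Lambda_N}\big[(Lu(z))^+\big]^d
\le\eta|\Lambda_N|+r^d(2r+1)^d|D|\le2\eta(3N)^d .
\]
Theorem \ref{thm:max} now gives $u(0)\le24d(2\eta)^{1/d}N^2\le\epsilon N^2$.
\end{proof}

\begin{corollary}\label{cor:reach}
There is $\Phi>0$ such that $\ldens\{z:0\to z\}\ge\Phi$ for $P$-a.e.\ $\omega$.
\end{corollary}

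\begin{proof}
The walk never leaves $D=\{z:0\to z\}$, so
$E^0_\omega\sum_{k<\sigma_N}\one_D(X_k)\ge N^2$ by \eqref{eq:exit}. Theorem
\ref{thm:sparse} with $\epsilon=1/2$ forces
$|D\cap\Lambda_N|>\delta|\Lambda_N|$ for all large $N$.
\end{proof}

\section{Stationary measure from time averages}\label{sec:stat}

In this section we construct the invariant measure. Property (3) below will
carry almost sure statements from $Q$ back to $P$, even though the two measures
need not be equivalent.

\begin{proposition}\label{prop:Q}
Some probability measure $Q$ on $\Omega$ has the following properties.
\begin{enumerate}
\item $Q\ll P$.
\item $\int\Pi f\,dQ=\int f\,dQ$ for every bounded measurable $f$.
\item $\int h\,dQ=\int h\,dP$ for every bounded measurable $h$ with $\Pi h=h$.
\end{enumerate}
\end{proposition}

We obtain $Q$ as a limit of the probability measures
\[
\mu_n(A)=\frac1n\sum_{k<n}\PP(\bar\omega_k\in A).
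\]

\begin{lemma}\label{lem:ac}
For every $\epsilon>0$ there is $\delta>0$ such that every event $A$ with
$P(A)<\delta$ satisfies $\limsup_n\mu_n(A)\le\epsilon$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
Fix a countable algebra that generates the $\sigma$-algebra of $\Omega$, and a
subsequence $(n_j)$ along which $\mu_{n_j}(C)$ converges for every $C$ in the
algebra. Given any event $A$ and $\epsilon>0$, take $\delta$ from Lemma
\ref{lem:ac} and choose $C$ in the algebra with $P(A\triangle C)<\delta$. Then
$\limsup_n|\mu_n(A)-\mu_n(C)|\le\epsilon$. Hence $Q(A)=\lim_j\mu_{n_j}(A)$
exists for every event $A$.

The set function $Q$ is finitely additive with total mass one. By Lemma
\ref{lem:ac}, $Q(A_m)\to0$ whenever $P(A_m)\to0$. So $Q$ is countably additive
and $Q\ll P$.

By uniform approximation with simple functions,
$\int f\,d\mu_{n_j}\to\int f\,dQ$ for every bounded measurable $f$. Now
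$\int f\,d\mu_n=\frac1n\sum_{k<n}\int\Pi^kf\,dP$. This gives (3) at once. It
also gives $|\int(\Pi f-f)\,d\mu_n|\le2\sup|f|/n$, and hence (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ac}]
Choose $K\ge1$ with $2K^{-2}\le\epsilon$, and take $\delta$ from Theorem
\ref{thm:sparse} with $K^{-4}$ in place of $\epsilon$. If $P(A)<\delta$, then
a.s.\ $|A_\omega\cap\Lambda_N|\le\delta|\Lambda_N|$ for all large $N$. Put
$N=\lceil K\sqrt n\,\rceil$. By \eqref{eq:exit} and Theorem \ref{thm:sparse},
for $P$-a.e.\ $\omega$ and all large $n$,
\begin{align*}
\frac1n\sum_{k<n}P^0_\omega(\bar\omega_k\in A)
&\le P^0_\omega(\sigma_N\le n)
+\frac1nE^0_\omega\sum_{k<\sigma_N}\one_{A_\omega}(X_k)\\
&\le\frac n{N^2}+\frac{N^2}{K^4n}.
\end{align*}
The last expression tends to $2K^{-2}$. The left side is at most $1$ and has
$P$-mean $\mu_n(A)$, so the reverse Fatou lemma finishes the proof.
\end{proof}

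\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that $\Omega$ cannot contain two disjoint traps of positive
probability for the chain $(\bar\omega_n)$. This implies that $Q$ is ergodic,
and the theorem follows.

\subsection{Closed events}

\begin{definition}
An event $A\subseteq\Omega$ is \emph{closed} if $\omega\in A$ and
$\omega(0,e)>0$ imply $\theta_e\omega\in A$. Equivalently, for every $\omega$,
no open path leaves $A_\omega$.
\end{definition}

\begin{proposition}\label{prop:closed}
If $A$ and $B$ are disjoint closed events, then $P(A)=0$ or $P(B)=0$.
\end{proposition}

For an event $A$, define
\[
A^*=\big\{\omega:\ \udens\{z\in A_\omega:z\to0\}>0\big\}.
\]
Thus $x\in A^*_\omega$ exactly when the sites of $A_\omega$ from which $x$ can
be reached have positive upper density. If $A$ is closed, then
$A^*\subseteq A$. We use two claims, which are proved after the proposition.

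\begin{claim}\label{cl:transport}
If $P(A)>0$, then $P(A^*)>0$.
\end{claim}

\begin{claim}\label{cl:resample}
Let $\omega$ and $\omega'$ be random environments, each with law $P$, that agree
outside the origin. Then for every event $A$, almost surely
$\udens(A_\omega\triangle A_{\omega'})=0$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Suppose that $A$ and $B$ both have positive probability. By Claim
\ref{cl:transport}, so do $A^*$ and $B^*$. By the ergodic theorem $B^*_\omega$
is a.s.\ non-empty, so there is $x\in\Z^d$ with
\begin{equation}\label{eq:pair}
P(0\in A^*_\omega,\ x\in B^*_\omega)>0 .
\end{equation}
Choose such an $x$ with $\|x\|_1$ minimal. Since $A^*$ and $B^*$ are disjoint,
$x\ne0$. Let $e$ be a unit vector with $\|x-e\|_1<\|x\|_1$.

Sample $\omega$ from $P$, and obtain $\omega'$ by replacing $\omega(0)$ with an
independent sample from $\nu$. Then $\omega'$ also has law $P$. By independence
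and Assumption \ref{ass}, the event
\[
U=\{0\in A^*_\omega,\ x\in B^*_\omega,\ \omega'(0,e)>0\}
\]
has positive probability. Two things hold on $U$.
\begin{itemize}
\item If $z\to0$ in $\omega$, then $z\to e$ in $\omega'$. Indeed, an open path
stopped at its first visit to $0$ does not use $\omega(0)$, and in $\omega'$ it
can be continued to $e$.
\item If $z\in B_\omega$ and $z\to x$ in $\omega$, then $z\to x$ in $\omega'$.
Indeed, an open path from $z$ stays in $B_\omega$, so it avoids the origin,
which lies in $A_\omega$.
\end{itemize}
By Claim \ref{cl:resample}, replacing $A_\omega$ and $B_\omega$ with
$A_{\omega'}$ and $B_{\omega'}$ changes them only by sets of density zero.
Therefore $e\in A^*_{\omega'}$ and $x\in B^*_{\omega'}$ almost surely on $U$.
So $P(e\in A^*_\omega,\ x\in B^*_\omega)>0$. By translation invariance $x-e$
satisfies \eqref{eq:pair}, which contradicts the minimality of $x$.
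\end{proof}

\begin{proof}[Proof of Claim \ref{cl:transport}]
Translation invariance gives
$P(z\in A_\omega,\ z\to0)=P(0\in A_\omega,\ 0\to-z)$. Averaging over
$z\in\Lambda_N$,
\[
E\left[\frac{|\{z\in A_\omega\cap\Lambda_N:z\to0\}|}{|\Lambda_N|}\right]
=E\left[\one_A\,\frac{|\{z\in\Lambda_N:0\to z\}|}{|\Lambda_N|}\right].
\]
Apply the reverse Fatou lemma on the left, and Fatou's lemma with Corollary
\ref{cor:reach} on the right. This yields
\[
E\big[\udens\{z\in A_\omega:z\to0\}\big]\ge\Phi P(A)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:resample}]
Given $\epsilon>0$, choose an event $C$ that depends on finitely many sites and
has $P(A\triangle C)<\epsilon$. Then
\[
A_\omega\triangle A_{\omega'}\subseteq(A\triangle C)_\omega\ \cup\
(C_\omega\triangle C_{\omega'})\ \cup\ (A\triangle C)_{\omega'}.
\]
The middle set is finite. By the ergodic theorem, each of the other two a.s.\
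has density less than $\epsilon$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{Ergodicity}

Let $Q$ be as in Proposition \ref{prop:Q}. Under $\QQ=Q\otimes P^0_\omega$ the
sequence $(\bar\omega_n)$ is stationary. Call a measurable set $F$ of sequences
in $\Omega$ \emph{invariant} if deleting the first term of a sequence does not
affect its membership in $F$. For such $F$ put
\[
h_F(\omega)=P^0_\omega\big((\bar\omega_n)_{n\ge0}\in F\big).
\]
By the Markov property, $\Pi h_F=h_F$ at every point of $\Omega$.

\begin{proposition}\label{prop:erg}
The sequence $(\bar\omega_n)$ is ergodic under $\QQ$.
\end{proposition}

\begin{proof}
We follow the standard argument (see \cite[Lecture 1]{BS}), with Proposition
\ref{prop:closed} in place of ellipticity. Let $F$ be invariant and $h=h_F$.
Then $h(\bar\omega_n)$ is the conditional probability that the sequence lies in
$F$, given $\omega,X_0,\dots,X_n$. By L\'evy's zero-one law it converges
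$\QQ$-a.s.\ to a limit in $\{0,1\}$. Its distribution does not depend on $n$, so
$h\in\{0,1\}$ $Q$-a.s.

Since $\Pi h=h$ and $0\le h\le1$, the disjoint events $\{h=0\}$ and $\{h=1\}$
are closed. By Proposition \ref{prop:closed} one of them is $P$-null, and hence
$Q$-null. So the probability of $F$, which is $\int h\,dQ$, equals $0$ or $1$.
\end{proof}

\subsection{The invariance principle}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a(\omega)$ be the diagonal matrix with entries $2\omega(0,e_i)$. Under
$P^0_\omega$ the walk is a martingale with bounded increments, and the
conditional covariance matrix of $X_{k+1}-X_k$ is $a(\bar\omega_k)$. Put
$\Sigma=\int a\,dQ$, a deterministic diagonal matrix.

Let $F$ be the invariant set of sequences $(\omega_k)$ with
$\frac1n\sum_{k<n}a(\omega_k)\to\Sigma$. Proposition \ref{prop:erg} and the
ergodic theorem give $\int h_F\,dQ=1$. By Proposition \ref{prop:Q}(3), also
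$\int h_F\,dP=1$. That is, for $P$-a.e.\ $\omega$,
\[
\frac1n\sum_{k<n}a(\bar\omega_k)\longrightarrow\Sigma
\qquad P^0_\omega\text{-a.s.}
\]
For every such $\omega$, Fact \ref{fact:clt} gives the invariance principle with
covariance matrix $\Sigma$.

Finally, stationarity gives $\QQ(\tau_i\le n)\le n\Sigma_{ii}$ for all $n$. If
$\Sigma_{ii}$ were zero, we would have $R=\infty$ $Q$-a.s. This is impossible,
because $Q\ll P$ and $R<\infty$ $P$-a.s. So $\Sigma$ is non-degenerate.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The argument of Subsection \ref{sec:final} shows that
$\frac1n\sum_{k<n}f(\bar\omega_k)\to\int f\,dQ$ $\PP$-a.s.\ for every bounded
measurable $f$. Two further results of \cite{BD} follow. Integrating against any
invariant probability measure $Q'\ll P$ shows that $Q'=Q$. Taking $f$ to be the
indicator of $\{dQ/dP>0\}$ shows that the chain a.s.\ reaches the support
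of $Q$.
\end{remark}

\begin{remark}
Independence, as opposed to ergodicity, was used only in Lemma \ref{lem:moment}
and in the construction of $\omega'$. In the latter we may instead resample
$\omega(0)$ from its conditional law given the other sites. Hence the conclusion
of Theorem \ref{thm:main} holds for every stationary ergodic balanced
environment such that $E[R^d]<\infty$ and
\[
E\big[\omega(0,e)\,\big|\,\omega(x),\ x\ne0\big]>0
\qquad\text{a.s., for every }e .
\]
If these conditional expectations are bounded below by a constant $c>0$, then
the proof of Lemma \ref{lem:moment} applies with $\alpha=2c$, and the moment
condition is automatic.
\end{remark}

\begin{remark}
Our argument is qualitative. The $L^p$ bounds on stationary densities and the
mean value inequality in \cite{BD} are of independent interest. Theorem
\ref{thm:main} does not need them, and we have not reproved them.
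\end{remark}

\end{document}
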